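\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\Af}{\mathbb A}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\fa}{\mathfrak a}
\newcommand{\del}{\partial}
\newcommand{\fin}{\hfill$\diamond$}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Spec}{Spec}
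\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\IC}{IC}

\begin{document}
\title[Gau\ss--Manin systems of toric modules]{Gau\ss--Manin systems of toric modules and Hodge structures on Euler--Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the four-term Gau\ss--Manin sequence of Reichelt and Walther to all toric modules and all parameters, without assuming normality. We then answer their question on natural mixed Hodge module structures: Euler--Koszul homology of toric modules lifts to mixed Hodge modules, functorially and for all rational parameters, exactly when the cone of the matrix is simplicial. For a single toric module over any cone, we show that a Hodge structure exists precisely when the homology is unchanged by passage to a Veronese module. Explicit examples show that this can fail.
\end{abstract}
\maketitle
\tableofcontents

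\section{Introduction}

To an integer matrix $A$ and a parameter $\beta$, Gel'fand, Graev, Kapranov and Zelevinsky attached the $A$-hypergeometric system $M_A^\beta$. Matusevich, Miller and Walther \cite{MMW} placed it in a larger family. Every \emph{toric module} $N$ has an Euler--Koszul complex $K(N;\beta)$ with holonomic homology $H_i(N;\beta)$, and $M_A^\beta=H_0(S_A;\beta)$ for the semigroup ring $S_A$. A toric module is supported on $\Spec S_A$, but need not be an $S_A$-module.

The geometry of the case $N=S_A$ has been much studied. Schulze and Walther \cite{SW} identified $M_A^\beta$ with the Fourier--Laplace transform of a direct image from a torus when $\beta$ is not strongly resonant. For homogeneous $A$, Reichelt \cite{Rei} deduced mixed Hodge module structures, whose filtrations are studied in \cite{RS,RW2}. Steiner \cite{Ste} reached further parameters, and all of them for normal $A$, by combining ordinary and exceptional direct images. Solution spaces are described by relative homology in \cite{LZ}, and cones over homogeneous spaces are treated in \cite{GRSW}.

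Reichelt and Walther \cite{RW} asked whether the Euler--Koszul homology of other toric modules also carries a natural mixed Hodge module structure. Their main result \cite[Thm.~3.10]{RW} deals with the maximal graded ideal of $S_A$, for $A$ normal and homogeneous and $\beta=0$. It identifies the resulting four-term sequence of Euler--Koszul homology with a Gau\ss--Manin sequence of a family of Laurent polynomials.

Working over $\CC$, we extend this identification to every homogeneous $A$, every $\beta$ and every toric module (Theorem~\ref{thm-four}). Our main results answer their question.
\begin{itemize}
\item If the cone $\RR_+A$ is simplicial and $\beta$ is rational, then the functors $H_i(-;\beta)$ on toric modules lift to complex mixed Hodge modules. For an arbitrary cone they lift on finitely generated graded $S_A$-modules, and so on all graded ideals (Theorem~\ref{thm-lift}).
\item If the cone is not simplicial, then $H_0(-;0)$ has no such lift on toric modules. Unless the cone is the three-dimensional one with four rays, there is even an explicit $N$ for which $H_0(N;0)$ is not a direct summand of any mixed Hodge module (Theorem~\ref{thm-no}).
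\item For any cone, any toric $N$ and rational $\beta$, the module $H_i(N;\beta)$ underlies a complex mixed Hodge module if and only if $H_i(N;\beta)\simeq H_i(N^{(k)};\beta)$, where $N^{(k)}$ is a Veronese module of $N$ (Theorem~\ref{thm-crit}).
\end{itemize}
Here $A$ is homogeneous. Without homogeneity the three statements hold for the inverse Fourier--Laplace transforms. For the cone with four rays in dimension three, we do not decide whether the criterion of the last item can fail.

Several of our tools have precedents. Lemma~\ref{lem-stalk} is a logarithmic Poincar\'e lemma in the spirit of \cite{Ogus}; restrictions of Euler--Koszul complexes to orbits are also computed in \cite{Ste}. Lemma~\ref{lem-GM} is a variant of a comparison in \cite{Wang}. Braden and Lunts \cite{BL} use the toric Frobenius to define mixed sheaves and prove a local purity theorem, of which Lemma~\ref{lem-ext} is a version. Grading the endomorphisms of a projective generator follows \cite{BGS,BL}, and the criterion is analogous to Simpson's fixed point description of variations of Hodge structure \cite{Sim}.

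The rest of this section fixes notation. Section~2 computes the de Rham complex of an Euler--Koszul complex, and Section~3 treats the four-term sequence. Section~4 compares Frobenius structures with Hodge structures. The counterexamples are in Section~5.

\subsection{Toric modules}

\begin{ntn}
The matrix $A\in\ZZ^{d\times n}$ has columns $a_1,\dots,a_n$ that generate $\ZZ^d$, and some linear form is positive on all of them. It is \emph{homogeneous} if some linear form $|\cdot|$ equals $1$ on all columns.

Let $D$ be the Weyl algebra in $x_j,\del_j$, graded by $\deg\del_j=a_j=-\deg x_j$. Put $R=\CC[\del_1,\dots,\del_n]$ and $S_A=\CC[\NN A]=R/I_A$, with monomials written $t^a$. A face $\tau$ of $\RR_+A$ is identified with the set of $j$ for which $a_j\in\tau$. It has dimension $d_\tau$ and face ring $S_\tau$. We write $\del_\tau=\prod_{j\in\tau}\del_j$ and $N_{[\tau]}=N[\del_\tau^{-1}]$.\fin
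\end{ntn}

A \emph{toric module} is a finitely generated $\ZZ^d$-graded $R$-module killed by a power of $I_A$. By the existence of graded prime filtrations, this agrees with \cite[Def.~4.5]{MMW}. Morphisms have degree zero. With $E_i=\sum_ja_{ij}x_j\del_j$, the complex $K(N;\beta)$ is the homological Koszul complex of the \emph{Euler endomorphisms}
\[
P\otimes m\longmapsto P(E_i+\deg_im-\beta_i)\otimes m
\]
of $D\otimes_RN=\CC[x]\otimes N$. In degree $a$ these are left multiplication by the components of $E+a-\beta$.

Put $\hat\Af^n=\Spec R$, with coordinates $y_j=\del_j$. Setting $\del/\del y_j=-x_j$ turns a $D$-module $M$ into a module $\hat M$ on $\hat\Af^n$, its inverse Fourier--Laplace transform. The torus $T=\Spec\CC[\ZZ^d]$ acts on $X=\Spec S_A$ with orbits $j_\tau\colon O_\tau\hookrightarrow X$. Each $O_\tau$ is a torus with character lattice $\ZZ\tau$ and closure $X_\tau$. Let $U_\tau=\{\del_\tau\ne0\}\subseteq\hat\Af^n$, and let $p_\tau\colon X\cap U_\tau\to O_\tau$ be the coordinate projection. For $\lambda\in\CC\tau$, let $L_\tau^\lambda$ be the local system on $O_\tau$ spanned by the branches of $t^\lambda$.

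The modules $\hat H_i(N;\beta)$ are coherent, twisted $T$-equivariant and supported on finitely many orbits. Hence they are regular holonomic \cite[II.5]{Hotta}.

\subsection{$\mathcal D$-modules and Hodge modules}

The de Rham functor $\DR$ is normalized to send regular holonomic modules to perverse sheaves. For a complex $G$ on $X\cap U_\tau$ that is constructible along the orbits, the contraction lemma says that the natural maps
\begin{equation}\label{eq-contr}
Rp_{\tau*}G\to j_\tau^*G,\qquad j_\tau^!G\to Rp_{\tau!}G
\end{equation}
are isomorphisms; see \cite[Prop.~3.7.5]{KS} and \cite[Lem.~3.3]{RW}.

A \emph{complex mixed Hodge module} is an algebraic mixed Hodge module with real coefficients \cite{Saito}, together with an action of the $\RR$-algebra $\CC$. It has an underlying perverse sheaf of $\CC$-vector spaces, and so an underlying regular holonomic module. Rational and real mixed Hodge modules give complex ones by extension of scalars. We use the following standard facts.

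The six functors are defined, and rank one local systems of finite order have a Hodge structure of type $(0,0)$. The groups $\Ext^i(G,G')$ of the underlying complexes are mixed Hodge structures, compatibly with composition and restriction. Morphisms in the derived category of Hodge modules, denoted $\Hom_H$, fit into an exact sequence
\begin{equation}\label{eq-hom}
\begin{split}
0\to\Ext^1_{\rm MHS}(\CC,\Ext^{-1}(G,G'))&\to\Hom_H(G,G')\\
&\to\Hom_{\rm MHS}(\CC,\Hom(G,G'))\to0.
\end{split}
\end{equation}

\section{The de Rham functor on Euler--Koszul complexes}

In this section $A$ and $\beta\in\CC^d$ are arbitrary.

\subsection{Stalks}

Let $N^{\rm an}$ be the coherent analytic sheaf on $\hat\Af^n$ defined by a toric module $N$. For holomorphic $g$ and homogeneous $m\in N$ put
\[
\nabla(gm)=\sum_jy_j\frac{\del g}{\del y_j}\,m\otimes a_j+gm\otimes(\deg m-\beta)\ \in\ N^{\rm an}\otimes\CC^d.
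\]
The components $\nabla_\lambda$, $\lambda\in(\CC^d)^*$, commute. Let $\Omega(N)=N^{\rm an}\otimes\bigwedge^\bullet\CC^d$ be their Koszul complex, and put
\[
\cF_N=\cH^0\Omega(N).
\]
The de Rham complex of $\mathcal D^{\rm an}\otimes_{\cO}N^{\rm an}$ resolves $N^{\rm an}$, the quotient by all left multiples of the $x_j$. Since $gx_j=x_jg+\del g/\del y_j$, the Euler endomorphisms induce $\nabla$ on this quotient. Hence, naturally in $N$,
\begin{equation}\label{eq-DR}
\DR\hat K(N;\beta)\simeq\Omega(N)[d].
\end{equation}
The set $B_\tau=\ZZ^d\cap(\beta+\CC\tau)$ is a finite, possibly empty, union of cosets of $\ZZ\tau$.

\begin{lem}\label{lem-stalk}
On $O_\tau$ there are isomorphisms, natural in $N$,
\[
\cF_N\simeq\bigoplus_{b\in B_\tau/\ZZ\tau}(N_{[\tau]})_b\otimes L_\tau^{\beta-b},
\qquad
\cF_N\otimes\textstyle\bigwedge^i(\CC^d/\CC\tau)\simeq\cH^i\Omega(N).
\]
The second is induced by the inclusion $\cF_N\otimes\bigwedge^i\CC^d\subseteq\Omega^i(N)$. In particular, $N\mapsto\cF_N$ is exact.
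\end{lem}

\begin{proof}
Choose an integral linear form $\lambda$ that vanishes on $\tau$ and is positive on the other columns. Grade $N_{[\tau]}=\bigoplus_rN^r$ by $\lambda$. Each $N^r$ is finitely generated over $R^0=\CC[\del_j^{\pm1}:j\in\tau]$. Fix $y\in O_\tau$, and let $\cO^0$ be the ring of germs at $y$ of holomorphic functions of the $y_j$ with $j\in\tau$.

The operator $\nabla_\lambda$ acts on $\cO^0\otimes_{R^0}N^r$ by $r-\lambda(\beta)$. For a free module in place of $N$, Taylor expansion in the remaining variables shows that the stalk at $y$ is the direct sum of $\cO^0\otimes_{R^0}N^{\lambda(\beta)}$ and a subspace on which $\nabla_\lambda$ is bijective. Indeed, division by the nonzero numbers $r-\lambda(\beta)$ preserves convergence. This decomposition into kernel and image is compatible with graded maps, so a free presentation gives it for $N$.

The second summand has an acyclic Koszul complex. So does any part of the first with degrees in a coset of $\CC\tau$ other than $\beta+\CC\tau$, since some $\nabla_\mu$ with $\mu\perp\tau$ acts on it by a nonzero scalar. What remains comes from $\bigoplus_{b\in B_\tau}(N_{[\tau]})_b$.

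A splitting of $\ZZ^\tau\to\ZZ\tau$ gives $\Spec R^0=O_\tau\times T'$ and writes this module as
\[
\bigoplus_{b\in B_\tau/\ZZ\tau}\CC[\ZZ\tau]\otimes(N_{[\tau]})_b.
\]
The second factors are finite-dimensional modules supported at $1\in T'$. The summand of our complex for $b$ is therefore the holomorphic de Rham complex on $O_\tau$ of the connection $d+(b-\beta)\,d\log t$, tensored with $(N_{[\tau]})_b$ and with the exterior algebra of a complement of $\CC\tau$. The Poincar\'e lemma finishes the proof.
\end{proof}

\subsection{A product formula}

\begin{ntn}\label{ntn-cases}
We consider two categories of modules $N$.
\begin{enumerate}
\item The cone $\RR_+A$ is simplicial and $N$ is any toric module. Choose one column on each ray, and let $S'\subseteq R$ be the polynomial ring in the corresponding $d$ variables.
\item The cone is arbitrary and $N$ is a finitely generated graded $S_A$-module. Choose $m\ge1$ with $m(\ZZ^d\cap\RR_+A)\subseteq\NN A$, and let $S'$ be the ring of this subsemigroup.
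\end{enumerate}
In both cases $S'$ is a normal semigroup ring with cone $\RR_+A$ that acts on $N$. Let $\pi\colon X\to Y=\Spec S'$ be the induced finite map, and $j_Y$ the inclusion of the open torus of $Y$.\fin
\end{ntn}

\begin{prp}\label{prp-product}
In both cases, naturally in $N$ and compatibly with short exact sequences,
\[
\DR\hat K(N;\beta)\simeq\cF_N\otimes\pi^*Rj_{Y*}\CC\,[d].
\]
\end{prp}

\begin{proof}
Form $\Omega(S')$ on $Y$ with parameter $0$. By Lemma~\ref{lem-stalk} for $S'$, its cohomology along the orbit of $\tau$ is $\bigwedge(\CC^d/\CC\tau)$, spanned by invariant forms. Since $Y$ is normal, the same is true of $Rj_{Y*}\CC$. So restriction to the torus gives $\Omega(S')\simeq Rj_{Y*}\CC$.

As $S'$ acts on $N$, multiplication is a map of complexes
\[
\cF_N\otimes_\CC\pi^{-1}\Omega(S')\to\Omega(N).
\]
It is a quasi-isomorphism by Lemma~\ref{lem-stalk}. Now use \eqref{eq-DR}.
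\end{proof}

\begin{exa}\label{exa-ideal}
Let $\beta=0$. The degrees of $(S_A)_{[\tau]}$ that lie in $\CC\tau$ form $\ZZ\tau$, so $\cF_{S_A}=\CC_X$. For a graded ideal $\mathfrak b$, the sheaf $\cF_{\mathfrak b}$ is the constant sheaf on $X\smallsetminus\operatorname{Var}(\mathfrak b)$, extended by zero. If $S_A$ is normal, one can take $\pi=\mathrm{id}$.\fin
\end{exa}

\section{The four-term sequence of a toric module}

In this section $A$ is homogeneous. Let $p,q$ be the projections of $\hat\Af^n\times\Af^n$. Let $\Gamma$ be the hypersurface $\langle x,y\rangle=1$, and $u$ the inclusion of its complement. For a holonomic complex $G$ on $\hat\Af^n$, define the Gau\ss--Manin systems with coefficients in $G$ by
\[
\GM_\Gamma(G)=(q|_\Gamma)_+(p|_\Gamma)^*G,\qquad\GM(G)=q_+u_\dagger u^*p^*G.
\]
Here $(-)^*$ is the exact inverse image of $\mathcal D$-modules under a smooth map. On $T\times\Af^n$, the equation of $\Gamma$ is $\sum_jx_jt^{a_j}=1$.

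Let $\mathcal K$ be the $\dagger$-extension of $\cO$ from $\Af^1\smallsetminus\{1\}$ to $\Af^1$. The map $(y,x)\mapsto(y,\langle x,y\rangle)$ is smooth near $\Gamma$, so $\GM(G)=q_+(p^*G\otimes\langle\,,\rangle^*\mathcal K)$. The sequence $0\to\delta_1\to\mathcal K\to\cO\to0$ thus gives a natural triangle
\begin{equation}\label{eq-tri}
\GM_\Gamma(G)\to\GM(G)\to a_+G\otimes\cO_{\Af^n}\xrightarrow{+1},
\end{equation}
where $a$ is the map to a point.

\begin{lem}\label{lem-GM}
Let $M$ be a bounded complex of $D$-modules, $\ZZ$-graded with $\deg\del_j=1$. Suppose that its cohomology is holonomic, and that the $D$-linear map $\epsilon=\sum_jx_j\del_j+\deg$ acts on it by a fixed scalar $c$. Then $\GM(\hat M)\simeq M$, naturally in $M$.
\end{lem}

\begin{proof}
The module $\mathcal K=\mathcal D/\mathcal D(z-1)\del_z$ is the direct image of $\cO e^{s(z-1)}$ along $s\in\CC^*$. By base change, $\GM(\hat M)$ is the direct image of $\hat M\otimes e^{s(\langle x,y\rangle-1)}$ along $y$ and $s$. Integration along $y$ gives the pull-back of $M$ under $(s,x)\mapsto sx$, twisted by $e^{-s}$. The grading identifies this pull-back with $M[s^{\pm1}]$, and $\GM(\hat M)$ with the cone of
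\[
M[s^{\pm1}]\to M[s^{\pm1}],\qquad s^im\mapsto s^i(i+\epsilon)m-s^{i+1}m.
\]
Choose $i_0$ with $i+c\ne0$ for all $i<i_0$. On cohomology the displayed map is injective, and $m\mapsto s^{i_0}m$ is an isomorphism onto its cokernel.
\end{proof}

The lemma applies to Euler--Koszul complexes and their homology, with $c=|\beta|$. It also applies with $x$ and $y$ exchanged, up to the automorphism $y\mapsto-y$. Since $\GM$ is defined on mixed Hodge modules, we obtain:

\begin{cor}\label{cor-transfer}
For homogeneous $A$, the module $H_i(N;\beta)$ underlies a complex mixed Hodge module if and only if $\hat H_i(N;\beta)$ does. The same holds for being a direct summand of such a module, and for the existence of structures functorial in $N$.\qed
\end{cor}

\begin{thm}\label{thm-four}
Let $A$ be homogeneous, $\beta\in\CC^d$ and $N$ toric. Let $N'\subseteq N$ be the sum of the $N_b$ with $|b|>\operatorname{Re}|\beta|$. Then
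\[
K(N';\beta)\simeq\GM_\Gamma\hat K(N;\beta),
\]
and the Euler--Koszul triangle of $0\to N'\to N\to N/N'\to0$ is isomorphic to \eqref{eq-tri} for $G=\hat K(N;\beta)$. In particular, its long exact sequence ends in
\[
H_1(N;\beta)\to N_\beta\otimes\cO^d\to\cH^0\GM_\Gamma(G)\to H_0(N;\beta)\to N_\beta\otimes\cO\to0.
\]
\end{thm}

\begin{proof}
Since $N/N'$ has finite length, $\hat K(N';\beta)\to G$ is an isomorphism off the origin. As $\Gamma$ misses $y=0$, it becomes an isomorphism under $\GM_\Gamma$. Since $N'_\beta=0$, Lemma~\ref{lem-stalk} and \eqref{eq-contr} give $a_+\hat K(N';\beta)=0$. Hence
\[
\GM_\Gamma(G)\simeq\GM_\Gamma\hat K(N';\beta)\simeq\GM\hat K(N';\beta)\simeq K(N';\beta).
\]
By naturality this is compatible with the maps to $\GM(G)\simeq K(N;\beta)$, so the triangles are isomorphic. Finally $H^{-i}(a_+G)=N_\beta\otimes\bigwedge^{d-i}\CC^d$, again by Lemma~\ref{lem-stalk} and \eqref{eq-contr}.
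\end{proof}

In the cases of Notation~\ref{ntn-cases}, Proposition~\ref{prp-product} makes the coefficients $G$ explicit. For example, let $N=S_A$ be normal and $\beta=0$. Then $N'$ is the maximal graded ideal, and $G$ is the direct image of $\cO_T$ by Example~\ref{exa-ideal}, so $H_1(N;0)=0$. Write $\sum_jx_jt^{a_j}=t_0F$, where $t_0$ is a coordinate of degree one and $F$ does not involve $t_0$. Then $\Gamma\cap(T\times\Af^n)$ is isomorphic to $\{F\ne0\}$, and we recover \cite[Thm.~3.10]{RW}.

\section{Frobenius structures and Hodge structures}

\begin{ntn}
In this section $A$ is arbitrary and $\beta\in\QQ^d$. Fix an integer $k>1$ such that $(k-1)(b-\beta)\in\ZZ\tau$ for all faces $\tau$ and all $b\in B_\tau$. Let $\varphi\colon X\to X$ raise each coordinate to the $k$-th power.

The \emph{Veronese module} $N^{(k)}$ has graded pieces $N^{(k)}_a=N_{\beta+k(a-\beta)}$, and $\del_j$ acts on it as $\del_j^k$ does on $N$. It is toric if $N$ is.\fin
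\end{ntn}

\subsection{The toric Frobenius}

Call the sheaves $j_{\tau!}L_\tau^{\beta-b}$ with $b\in B_\tau$ \emph{standard}, and let $\mathrm C$ be the triangulated category they generate. It contains $\Omega(N)$ and $\cF_N$ by Lemma~\ref{lem-stalk}. The local systems $L_\tau^{\beta-b}$ are exactly those of rank one that pull back to $L_A^\beta$ on $T$. By \eqref{eq-contr}, the category $\mathrm C$ is therefore stable under $j_{\tau!}j_\tau^!$ and $Rj_{\tau*}j_\tau^*$, and so under perverse truncation.

\begin{dfn}
A \emph{pair} $(G,f)$ is an object $G$ of $\mathrm C$ with an isomorphism $f\colon\varphi^*G\to G$. For two pairs, \emph{Frobenius} acts on $\Ext^i(G,G')$ by $\Fr(u)=f'\circ\varphi^*u\circ f^{-1}$. Morphisms of pairs are the invariant morphisms. A \emph{triangle of pairs} is a distinguished triangle with three invariant arrows. \emph{Hodge pairs} are defined likewise, with $G$ and $f$ in the derived category of complex mixed Hodge modules.\fin
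\end{dfn}

By the choice of $k$, a standard sheaf $S$ carries for each $c\in\CC^*$ a unique $f$ acting by $c$ at $1\in O_\tau$. We write $(S,c)$ for this pair, and take $c=1$ by default.

\begin{lem}\label{lem-frob}
For standard $S,S'$, the group $\Ext^i(S,S')$ is a direct sum of Tate structures $\CC(-r)$ on which $\Fr=k^r$. The functor $\varphi^*$ is an autoequivalence of $\mathrm C$, exact for the perverse $t$-structure.
\end{lem}

\begin{proof}
Let $S=j_{\tau!}L$ and $S'=j_{\sigma!}L'$. The group vanishes unless $\tau\subseteq\sigma$. In that case \eqref{eq-contr} identifies it with $H^i(O_\tau,Rp_!(p^*L^\vee\otimes L'))$, where $p\colon O_\sigma\to O_\tau$. The identification is given by enlarging supports, so it respects Hodge structures and Frobenius.

Write $O_\sigma=T'\times T''$, so that $p$ is the projection to $T'$ followed by an isogeny. By the K\"unneth formula the group vanishes unless $p^*L\simeq L'$, and then it is a graded piece of $H^*(T')\otimes H_c^*(T'')$. The first claim now follows from the case of $\CC^*$.

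Thus $\varphi^*$ fixes the generators of $\mathrm C$ and is bijective on their $\Ext$ groups, so it is an equivalence. It preserves and detects ${}^pD^{\le0}$, since $\varphi$ maps each orbit onto itself. Hence it also preserves the right orthogonal ${}^pD^{\ge1}$.
\end{proof}

\begin{lem}\label{lem-ver}
For toric $N$ we have $\varphi^*\DR\hat H_i(N^{(k)};\beta)\simeq\DR\hat H_i(N;\beta)$.
\end{lem}

\begin{proof}
The rule $gm\otimes\omega\mapsto(g\circ\varphi)m\otimes k^l\omega$, for $\omega\in\bigwedge^l\CC^d$, defines a map of complexes $\varphi^{-1}\Omega(N^{(k)})\to\Omega(N)$. In Lemma~\ref{lem-stalk} it maps the summand for $b$ isomorphically onto the summand for $\beta+k(b-\beta)$, which is congruent to $b$ modulo $\ZZ\tau$. So it is a quasi-isomorphism. Take perverse cohomology.
\end{proof}

\subsection{Lifting pairs}

Call a Hodge pair \emph{admissible} if it is an iterated extension, by triangles of Hodge pairs, of objects
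\[
(S(-w)[i],c),\qquad S\text{ standard},\quad k^w\le|c|<k^{w+1}.
\]

\begin{prp}\label{prp-lift}
Forgetting the Hodge structure is an equivalence from the category of admissible Hodge pairs to the category of pairs.
\end{prp}

\begin{proof}
Let a subscript $1$ denote the generalized eigenspace of $\Fr$ for the eigenvalue $1$. We first show that for admissible $G,G'$ the map
\begin{equation}\label{eq-one}
\Hom_H(G,G')_1\to\Hom(G,G')_1
\end{equation}
is bijective. All spaces involved are finite-dimensional, so by the five lemma we may assume that $G,G'$ are shifts of $(S(-w),c)$ and $(S'(-w'),c')$. By Lemma~\ref{lem-frob}, each $\Ext^i(G,G')$ is a sum of structures $\CC(w-w'-r)$ on which $\Fr=k^rc'/c$. If this number is $1$, then $w=w'+r$. So $\Ext^i(G,G')_1$ is a sum of copies of $\CC(0)$. Since $\Ext^1_{\rm MHS}(\CC,\CC)=0$, the claim follows from \eqref{eq-hom}. Taking invariants in \eqref{eq-one} gives full faithfulness.

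Every pair is an iterated extension of pairs $(S[i],c)$. Indeed, filtering by orbits and truncating reduces this to a local system $\mathcal L$ on one orbit. If $L$ lies in the socle of $\mathcal L$, an eigenvector in $\Hom(L,\mathcal L)$ gives a subpair of rank one.

It remains to lift the middle term $(G,f)$ of a triangle of pairs
\[
G'\xrightarrow{\iota}G\xrightarrow{\kappa}G''\to G'[1]
\]
whose outer terms have admissible lifts. The last arrow lifts, and we complete its lift to a triangle of Hodge pairs. This gives an admissible lift of $(G,f_0)$ for some $f_0$ that is also compatible with $\iota$ and $\kappa$.

The space $I=\{u\in\End(G):u\iota=0,\ \kappa u=0\}$ is stable under the Frobenius of $(G,f_0)$. Its elements factor through both $\kappa$ and $\iota$, so $I^2=0$. We have $f=(1+u)f_0$ with $u\in I$. Write $u=u_1+\Fr(v)-v$ with $u_1\in I_1$ and $v\in I$. Then $1+v$ is an isomorphism of pairs
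\[
(G,f)\to(G,(1+u_1)f_0).
\]
By \eqref{eq-one}, $u_1$ lifts to a Hodge endomorphism that still satisfies $u_1\iota=0$ and $\kappa u_1=0$. So the pair on the right has an admissible lift.
\end{proof}

\begin{thm}\label{thm-lift}
Let $\beta\in\QQ^d$. Consider either all toric modules, if $\RR_+A$ is simplicial, or all finitely generated graded $S_A$-modules, for any $A$. On this category the functors $\hat H_i(-;\beta)$ and their long exact sequences lift to complex mixed Hodge modules. If $A$ is homogeneous, so do the functors $H_i(-;\beta)$ and the sequence of Theorem~\ref{thm-four}.
\end{thm}

\begin{proof}
We make $\cF_N$ into a pair, naturally in $N$. Put $X_+=X\cap\RR_{\ge0}^n$ and
\[
h_s\colon[0,1]^d\times X_+\to X,\qquad h_s(\vartheta,r)=e^{2\pi\sqrt{-1}\,s\vartheta}\cdot r^s\qquad(1\le s\le k).
\]
Then $h_1$ is a proper surjection and $h_k=\varphi h_1$. Each path $s\mapsto h_s(\vartheta,r)$ stays in one orbit, so parallel transport gives an isomorphism $h_1^*\varphi^*\cF_N\to h_1^*\cF_N$ \cite[Prop.~2.7.8]{KS}.

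Two such paths with the same starting point in $O_\tau$ differ by a $(k-1)$-st power in $\pi_1(O_\tau)$. This acts trivially on $\cF_N$, by Lemma~\ref{lem-stalk} and the choice of $k$. So the isomorphism is constant on the fibers of $h_1$, and it descends to $X$ by proper base change.

Proposition~\ref{prp-lift} now gives a functorial lift $\cF_N^H$. A short exact sequence of modules gives one of pairs, so the connecting morphisms lift too. By Proposition~\ref{prp-product}, the cohomology modules of $\cF_N^H\otimes\pi^*j_{Y*}\CC^H[d]$ are the required lifts. For homogeneous $A$, apply $\GM$ and Lemma~\ref{lem-GM}.
\end{proof}

\subsection{A criterion for a single module}

Let $\tilde T\to T$ be the cover with character lattice $\ZZ^d+\ZZ\beta$. Let $\mathrm{Perv}$ be the category of $\tilde T$-equivariant perverse sheaves in $\mathrm C$. It is stable under direct sums, subquotients and $\varphi^*$. It contains $\DR\hat H_i(N;\beta)$, since $E$ acts by $\beta-a$ in degree $a$ of $H_i(N;\beta)$. Its simple objects are the intermediate extensions $\IC(\tau,L)$ of the $L=L_\tau^{\beta-b}$, and they inherit the default Frobenius structure.

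\begin{lem}\label{lem-ext}
On $\Ext^1_{\rm Perv}(\IC(\sigma,L'),\IC(\tau,L))$, Frobenius acts by the scalar $k^{(1+d_\tau-d_\sigma)/2}$. The group vanishes if the exponent is not an integer.
\end{lem}

\begin{proof}
The group vanishes for incomparable faces, by the support and cosupport conditions. It vanishes for $\sigma=\tau$, because equivariant local systems on an orbit are semisimple. So assume $\tau\subsetneq\sigma$, put $c=d_\sigma-d_\tau$, and consider extensions in both directions.

Such an extension is the intermediate extension of its restriction to $U_\tau$. Our groups therefore embed into the ordinary $\Ext^1$ groups on $U_\tau$. There we tensor with $p_\tau^*L^\vee$ and assume $L$ trivial. The normalization of $X_\sigma\cap U_\tau$ is a product $T'\times Z$. Here $T'\to O_\tau$ is an isogeny, and $Z$ is a normal affine toric variety of dimension $c$ with a fixed point.

By adjunction, \eqref{eq-contr} and the K\"unneth formula, both groups vanish unless $L'$ is trivial, since a nontrivial rank one local system on a torus has no cohomology. For trivial $L'$, the group in the direction of the statement is $IH^{c-1}(Z)^*$, and the opposite one is $IH_c^{c+1}(Z)$. So it suffices to show that $IH^i(Z)$ and $IH^i_c(Z)$ vanish for odd $i$, and that $\Fr=k^{i/2}$ on them.

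Let $\tilde Z\to Z$ be a projective toric resolution. The map $\varphi$ lifts to $\tilde Z$, and it preserves the perverse filtration on cohomology by Lemma~\ref{lem-frob} for $Z$. By the decomposition theorem \cite{BBD}, our groups are Frobenius-equivariant subquotients of $H^i(\tilde Z)$ and $H^i_c(\tilde Z)$. The ring $H^*(\tilde Z)$ is generated by classes of toric divisors \cite[\S2]{HS}, which $\varphi^*$ multiplies by $k$. The claim for $H_c^*$ follows by Poincar\'e duality, as $\varphi$ has degree $k^c$.
\end{proof}

\begin{thm}\label{thm-crit}
For any $A$, any $\beta\in\QQ^d$, any toric $N$ and any $i$, the following are equivalent:
\begin{enumerate}
\item $\hat H_i(N;\beta)$ underlies a complex mixed Hodge module;
\item $\hat H_i(N;\beta)$ is a direct summand of a module that underlies one;
\item $H_i(N;\beta)\simeq H_i(N^{(k)};\beta)$ as $D$-modules.
\end{enumerate}
If $A$ is homogeneous, one may replace $\hat H_i$ by $H_i$ in (1) and (2).
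\end{thm}

\begin{proof}
Put $G=\DR\hat H_i(N;\beta)$. By Lemmas~\ref{lem-frob} and \ref{lem-ver}, condition (3) says that $\varphi^*G\simeq G$. So (3) implies (1) by Proposition~\ref{prp-lift}. Clearly (1) implies (2), and the last assertion is Corollary~\ref{cor-transfer}.

Assume (2). Fix $l\ge2$ at least the Loewy length of $G$. The objects of $\mathrm{Perv}$ of Loewy length at most $l$ have projective covers within this subcategory, since there are finitely many simple objects and their $\Ext^1$ groups are finite-dimensional. Let $P_s$ be the cover of a simple object $s$, and let $d_s$ be the dimension of the support of $s$. With $P=\bigoplus_sP_s$ and $\Lambda=\End(P)$, the functor $\Hom(P,-)$ identifies the subcategory with finite-dimensional right $\Lambda$-modules.

The object $\varphi^*P_s$ has the same top, length and Loewy length as $P_s$. So the Frobenius structure of $s$ lifts to an isomorphism $\varphi^*P_s\to P_s$. We obtain a pair $(P,f)$, and $\Fr$ is an automorphism of $\Lambda$ preserving each $\Hom(P_s,P_{s'})$.

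Let $J$ be the radical of $\Lambda$. The part of $J/J^2$ coming from $\Hom(P_s,P_{s'})$ is dual to $\Ext^1_{\rm Perv}(s',s)$. By Lemma~\ref{lem-ext} and multiplicativity, $\Fr$ acts on the corresponding part of $J^m/J^{m+1}$ by
\[
k^{(d_{s'}-d_s-m)/2},
\]
with an integer exponent if that part is nonzero. These scalars are distinct for distinct $m$. Hence $\Fr$ is semisimple, and its $k^r$-eigenspaces form a grading $\Lambda=\bigoplus_{r\in\ZZ}\Lambda_r$. An element of $\Lambda_r$ is a morphism of pairs $(P,k^rf)\to(P,f)$. By Proposition~\ref{prp-lift}, it is a morphism $P^H(-r)\to P^H$, where $P^H$ is the admissible lift.

Now let $G\oplus G'$ underlie a complex mixed Hodge module. Then $V=\Hom(P,G\oplus G')$ is a mixed Hodge structure on which $\Lambda_r$ acts by morphisms $V\to V(r)$. Deligne's functorial splitting \cite[1.2.11]{Del} makes $V$ a graded $\Lambda$-module. So $V$ is isomorphic to its twist by each automorphism $\alpha_z$, $z\in\CC^*$, that acts on $\Lambda_r$ by $z^r$.

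By the Krull--Schmidt theorem, $\CC^*$ permutes the finitely many isomorphism classes of indecomposable summands of $V$. Being divisible, it fixes each of them (compare \cite{GG}). Hence the summand $\Hom(P,G)$ is isomorphic to its twist by $\alpha_k=\Fr$. This means $\varphi^*G\simeq G$.
\end{proof}

\section{Non-simplicial cones and the obstruction}

In this section $\beta=0$ and $\RR_+A$ is not simplicial. For $M$ with $\hat M$ regular holonomic, put
\[
\Phi_\tau(M)=H^0(U_\tau,\DR\hat M)=M_{[\tau]}\big/\textstyle\sum_jx_jM_{[\tau]}.
\]
The second equality is the comparison of analytic and algebraic de Rham cohomology. The functor $\Phi_\tau$ is right exact and depends only on the restriction to $U_\tau$. A Hodge structure on $\hat M$ makes the restriction maps $\Phi_\tau\to\Phi_\sigma$, $\tau\subseteq\sigma$, morphisms of mixed Hodge structures. From the definition,
\begin{equation}\label{eq-Phi}
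\Phi_\tau(H_0(N;0))=(N_{[\tau]})_0,
\end{equation}
and restriction is localization.

\subsection{A submodule of a self-extension of $S_A$}

Choose faces $\eta\subset\gamma$ such that the quotient cone $\gamma/\eta$ is not simplicial and has minimal dimension with this property. Its cross-section is both simple and simplicial but not a simplex, so it is a polygon with at least four sides.

Among the facets of $\gamma$ that contain $\eta$, choose three consecutive ones $\sigma_1,\sigma,\sigma_2$ and a fourth one $\alpha_1$. Put $\rho_i=\sigma\cap\sigma_i$. The only facets of $\gamma$ containing $\rho_i$ are $\sigma$ and $\sigma_i$.

If $\gamma\ne A$, let $\alpha_2$ be a ray outside $\gamma$. If $\gamma=A$, let $\alpha_2$ be a fifth facet. No such facet exists only if all facets contain $\eta$ and there are four of them, that is, if $d=3$ and the cone has four rays. We call this the \emph{quadrilateral case}, and there we omit $\alpha_2$.

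Let $\ell$ be a rational linear form that vanishes on $\sigma$ and is positive on the other columns of $\gamma$. Put $\ell_1=0$ and $\ell_2=\ell$. On the boundary of $\gamma/\eta$, take the function that is linear on each facet, agrees with $\ell$ on the ray of $\sigma_2/\eta$ other than $\rho_2/\eta$, and vanishes on all other rays. Let $c_j$ be its value at $a_j$ if $a_j$ lies on a facet of $\gamma$ containing $\eta$, and put $c_j=0$ otherwise. Then $c$ is linear on $\alpha_1$, and
\begin{equation}\label{eq-c}
c_j=\ell_i(a_j)\qquad\text{for }j\in\sigma\cup\sigma_i,\quad i=1,2.
\end{equation}

\begin{dfn}\label{dfn-N}
Let $W=\CC v_1\oplus\CC v_2$, with $\nu v_1=v_2$ and $\nu v_2=0$. Let $N^+=W\otimes S_A$, where $W$ has degree zero and $\del_j$ acts by $(1+c_j\nu)\otimes t^{a_j}$. Let $N\subseteq N^+$ be generated by
\[
\del_{\rho_1}v_1,\qquad\del_{\rho_2}v_1,\qquad\del_{\alpha_1}(v_1+v_2),\qquad\del_{\alpha_2}v_2,
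\]
and put $M=H_0(N;0)$. Both $N$ and $N^+$ are killed by $I_A^2$, so they are toric.\fin
\end{dfn}

A generator $\del_\alpha v$ contributes to $(N_{[\tau]})_0$ only if $\alpha\subseteq\tau$. It then contributes $\CC v$ if $c$ is linear on $\tau$, and $\CC v+\CC\nu v$ otherwise. So \eqref{eq-Phi} gives
\begin{equation}\label{eq-lines}
\begin{gathered}
\Phi_A(M)=\Phi_\gamma(M)=W,\qquad\Phi_{\rho_i}(M)=\Phi_\sigma(M)=\CC v_1,\\
\Phi_{\alpha_1}(M)=\CC(v_1+v_2),\qquad\Phi_{\alpha_2}(M)=\CC v_2.
\end{gathered}
\end{equation}

\subsection{Two local maps and their difference}

Put $e=d_\gamma$. Let $\fa\subseteq S_\gamma$ be the ideal spanned by the monomials in the relative interior of $\gamma$, and let $G=H_0(\fa;0)$. By Lemma~\ref{lem-stalk}, $\Omega(\fa)$ is extended by zero from $O_\gamma$. Since $j_\gamma$ is affine, it follows that $\DR\hat G=j_{\gamma!}\CC[e]$. We give this its usual Hodge structure. Let $Q\subseteq G$ correspond to the kernel of $j_{\gamma!}\CC[e]\to Rj_{\gamma*}\CC[e]$. It is the largest submodule that vanishes on $U_\gamma$. Note that $G$ is simple on $U_\gamma$, and that $\Phi_\gamma(G)=H^e(O_\gamma)=\CC(-e)$.

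\begin{lem}\label{lem-Q}
We have $\Phi_{\rho_i}(Q)=0$ and $\Phi_\sigma(Q)=\CC(1-e)$, and $Q$ is semisimple on $U_\sigma$.
\end{lem}

\begin{proof}
The normalization of $X_\gamma\cap U_{\rho_i}$ has orbits of codimension at most two. So it is simplicial, and its intersection complex is $\CC[e]$. Let $\Delta$ be its toric boundary. On $U_{\rho_i}$, the perverse sheaf $\DR\hat Q$ is then the direct image of $\CC_\Delta[e-1]$.

As $\Delta$ retracts to a torus of dimension $e-2$, we get $\Phi_{\rho_i}(Q)=H^{e-1}(\Delta)=0$. The part of $\Delta$ over $U_\sigma$ is a torus of dimension $e-1$ that is a finite cover of $O_\sigma$. This gives the other claims.
\end{proof}

Let $V$ be the space of pairs $(b_1,b_2)$ of $\mathcal D$-linear maps $b_i\colon\hat M\to\hat G$ on $U_{\rho_i}$ such that $\Phi_\gamma(b_1)=\Phi_\gamma(b_2)$. A map to $G$ that is killed by $\Phi_\gamma$ vanishes on $U_\gamma$, since $G$ is simple there and $\Phi_\gamma$ is right exact. Such a map therefore lands in $Q$. In particular $b_1-b_2$ is a map to $Q$ on $U_\sigma$, and we can define
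\begin{align*}
\mu&\colon V\to\Hom(\Phi_\gamma(M),\Phi_\gamma(G)),&\mu(b_1,b_2)&=\Phi_\gamma(b_1),\\
\theta&\colon V\to\Hom(\Phi_\sigma(M),\Phi_\sigma(Q)),&\theta(b_1,b_2)&=\Phi_\sigma(b_1-b_2).
\end{align*}

\begin{lem}\label{lem-theta}
The map $\theta$ vanishes on $\ker\mu$, and $\theta\ne0$.
\end{lem}

\begin{proof}
If $\mu(b_1,b_2)=0$, then each $b_i$ lands in $Q$. Since $\Phi_{\rho_i}(M)\to\Phi_\sigma(M)$ is onto and $\Phi_{\rho_i}(Q)=0$, each $b_i$ induces the zero map $\Phi_\sigma(M)\to\Phi_\sigma(Q)$. This proves the first claim.

For the second we construct an element of $V$. For $j\in\gamma$ put $c^i_j=c_j-\ell_i(a_j)$. If $c_j^i\ne0$, then $j\notin\sigma\cup\sigma_i$ by \eqref{eq-c}, and so $t^{a_j}\in\fa_{[\rho_i]}$. Define a linear map $u_i$ by $u_i(t^a)=(v_1+\ell_i(a)v_2)t^a$. In the quotient $W\otimes(S_\gamma)_{[\rho_i]}$ of $N^+_{[\rho_i]}$ we have, for $j\in\gamma$,
\begin{equation}\label{eq-action}
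\del_j\big(u_i(f)+v_2g\big)=u_i(t^{a_j}f)+v_2t^{a_j}(g+c_j^if),
\end{equation}
and the other $\del_j$ act by zero. Hence
\[
N_i=u_i\big((S_\gamma)_{[\rho_i]}\big)\oplus v_2\,\fa_{[\rho_i]}
\]
is a submodule. It contains $v_1$ and $W\otimes\fa_{[\rho_i]}$. Neither $\alpha_1$ nor $\alpha_2$ lies in $\sigma$ or $\sigma_i$, so $N_i$ contains the image of $N$. Define
\[
b_i\colon N_i\to G_{[\rho_i]},\qquad u_i(f)+v_2g\longmapsto1\otimes g+\sum_{j\in\gamma}c_j^i\,x_j\otimes t^{a_j}f.
\]
This map has degree zero. It is $R$-linear by \eqref{eq-action} and the relation $[\del_j,x_j]=1$. The Euler endomorphisms vanish on $G$, so it induces a $\mathcal D$-linear map $\hat M\to\hat G$ on $U_{\rho_i}$.

Both maps $\Phi_\gamma(b_i)$ send $v_1$ to $0$ and $v_2$ to $1$. So $(b_1,b_2)\in V$, and on $U_\sigma$
\[
(b_1-b_2)(1\otimes v_1)=\zeta:=\sum_{j\in\gamma}\ell(a_j)\,x_j\otimes t^{a_j}.
\]

We check that $\zeta\ne0$ in $G_{[\sigma]}$. The degree zero part of $D\otimes_R\fa_{[\sigma]}$ has the basis $x^m\otimes t^{Am}$, with $m\in\NN^\gamma\smallsetminus\NN^\sigma$. Send this element to $\prod_jz_j(z_j-1)\cdots(z_j-m_j+1)$. This identifies the degree zero part with the ideal $\mathfrak p=(z_j:j\in\gamma\smallsetminus\sigma)$ of $\CC[z_j:j\in\gamma]$. The Euler endomorphisms become multiplication by linear forms, so their images vanish to second order at $0$. But $\zeta$ becomes the nonzero linear form $\sum_j\ell(a_j)z_j$.

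Now $(S_\gamma/\fa)_{[\sigma]}=\CC[\ZZ\sigma]$, and the Euler endomorphism given by $\ell$ vanishes on $D\otimes_R\CC[\ZZ\sigma]$. It therefore maps $D\otimes_R(S_\gamma)_{[\sigma]}$ into $D\otimes_R\fa_{[\sigma]}$, and induces a connecting map
\[
H_0(S_\sigma;0)_{[\sigma]}\to Q_{[\sigma]},\qquad1\otimes1\mapsto\zeta.
\]
The source corresponds to $\CC_{O_\sigma}[e-1]$ by Lemma~\ref{lem-stalk}, so it is simple on $U_\sigma$. The target is semisimple there, so this nonzero map is split injective. By \eqref{eq-Phi}, the class of $1\otimes1$ under $\Phi_\sigma$ is nonzero. Hence so is the class of $\zeta$ in $\Phi_\sigma(Q)$, which is $\theta(b_1,b_2)(v_1)$.
\end{proof}

\begin{prp}\label{prp-pure}
If $\hat M$ underlies a complex mixed Hodge module, then the mixed Hodge structure $W=\Phi_A(M)$ is not pure.
\end{prp}

\begin{proof}
Suppose that $W$ is pure of weight $w$. By \eqref{eq-lines}, so are $\Phi_\gamma(M)$ and $\Phi_\sigma(M)$. The space $V$ is a mixed Hodge structure, and $\mu$ and $\theta$ are morphisms. The target of $\mu$ is pure of weight $2e-w$. By Lemma~\ref{lem-Q}, the target of $\theta$ is pure of weight $2e-2-w$. But Lemma~\ref{lem-theta} gives a nonzero morphism from the image of $\mu$ to the target of $\theta$, which is impossible.
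\end{proof}

\subsection{Existence of natural Hodge structures}

\begin{thm}\label{thm-no}
For any $A$, the following are equivalent:
\begin{enumerate}
\item the cone $\RR_+A$ is simplicial;
\item for all $\beta\in\QQ^d$ and all $i$, the functor $\hat H_i(-;\beta)$ on toric modules lifts to complex mixed Hodge modules;
\item the functor $\hat H_0(-;0)$ on toric modules has such a lift.
\end{enumerate}
If the cone is neither simplicial nor in the quadrilateral case, and $N$ is as in Definition~\ref{dfn-N}, then $\hat H_0(N;0)$ is not a direct summand of any module underlying a complex mixed Hodge module.

For homogeneous $A$, all of this holds with $H_i$ in place of $\hat H_i$.
\end{thm}

\begin{proof}
Theorem~\ref{thm-lift} shows that (1) implies (2), and (2) contains (3). Suppose that (3) holds and (1) fails. The inclusion $N\subseteq N^+$ induces an isomorphism on $\Phi_A$, and $\nu$ is an endomorphism of $N^+$. So $\nu$ is an endomorphism of the mixed Hodge structure $W$. Then $W/\CC v_2\simeq\CC v_2$ as Hodge structures, and $W$ is pure. This contradicts Proposition~\ref{prp-pure}.

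Now exclude the quadrilateral case, and suppose that $\hat M$ is such a direct summand. By Theorem~\ref{thm-crit}, it underlies a complex mixed Hodge module itself. By \eqref{eq-lines}, the plane $W$ contains three distinct lines that are Hodge substructures. Any two of them map isomorphically to the quotient by the third, so they have the same weight. Again $W$ is pure, a contradiction.

The last assertion is Corollary~\ref{cor-transfer}.
\end{proof}

\begin{exa}
The matrix
\[
A=\begin{pmatrix}1&1&1&1&1\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&0&1\end{pmatrix}
\]
is normal and homogeneous, with $I_A=(\del_1\del_3-\del_2\del_4)$. It therefore satisfies all hypotheses of \cite[Thm.~3.10]{RW}. Take $\eta=\emptyset$, $\gamma=\{1,2,3,4\}$, $\sigma=\{1,2\}$ and $c=(0,0,1,0,0)$. Then $N$ is generated by
\[
\del_1v_1,\qquad\del_2v_1,\qquad\del_3\del_4(v_1+v_2),\qquad\del_5v_2.
\]
The module $H_0(N;0)$ on $\Af^5$ is regular holonomic and defined over $\QQ$, and it underlies no mixed Hodge module.\fin
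\end{exa}

\end{document}
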